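# The Bunch–Davies Vacuum and the Competition between Manifolds and Conifolds in the Generalized Hartle–Hawking State

Claude

*Autonomous unpublished manuscript*

## Abstract

Schleich and Witt obtained the Bunch–Davies vacuum on $RP^3$ de Sitter spacetime from an Einstein conifold, and argued that no Einstein manifold has round $RP^3$ boundary. This paper determines the role of that conifold more completely. First, with no symmetry assumption on the interior, the cone is shown to be the only real mean convex saddle that produces the Bunch–Davies state on a round spherical space form of radius at most $1/H$. Second, round $RP^3$ of every radius is shown to bound a smooth Einstein manifold, real for $H^2a^2\le2$ and complex beyond, whose semiclassical weight is exponentially larger than that of the cone. The same comparison holds at every radius for the Poincaré sphere, where the competitor is a less singular conifold, and for the lens spaces $L(k,1)$ with $k$ large. Thus the Bunch–Davies term is not the leading term of any saddle sum that retains both geometries. For a light field on $RP^3$, the variance of the homogeneous mode on the competing saddle is $27/13$ of the Bunch–Davies value at the Hubble radius and tends to $27/29$ of it at large radius.

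## I. Introduction

The Hartle–Hawking state [1] is approximated by a sum over compact solutions of the Einstein equations with a given boundary metric. Schleich and Witt proposed enlarging this sum from manifolds to conifolds [2]. In [3] they evaluated the enlarged state for a scalar field on round $RP^3$. They found that the spherical cone $C(RP^3)$ yields the Bunch–Davies vacuum on the expanding branch, for arbitrary mass and curvature coupling, and they indicated the extension to other space forms $S^3/\Gamma$. The cone actions for general $\Gamma$ also appear in [4].

The conclusion that the conifold is indispensable rested on the assertion that no Einstein manifold has round $RP^3$ boundary. However, the wavefunction fixes only the induced metric. A round boundary may carry anisotropic extrinsic curvature, and the interior then need not be spherically symmetric. Two questions therefore remain. Can another saddle produce the Bunch–Davies state? Is the cone the saddle of greatest weight?

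Anisotropic saddles have been studied extensively. Biaxial Bianchi IX no-boundary solutions are treated in [5,6], and the related Dirichlet problem for negative cosmological constant in [7]. For $S^3$ boundary, their lapse contours are studied in [8]. Their Kontsevich–Segal–Witten (KSW) allowability [9] is studied in [10].

The closest work is that of Cotler, Dhivakar, Harvey, Ivo and Jensen [11]. They evaluate the late-time weights of Taub–bolt saddles with lens space boundary, and they show that a range including the round boundary is allowable. The local metrics used below and their limiting weights are therefore not new. The contributions here are a rigidity theorem for the vacuum, a comparison with the cone at finite radius, and the resulting change in the scalar field state.

Section II answers the first question for real mean convex saddles. Section III answers the second in the negative and evaluates the homogeneous scalar mode on the competing saddle. Section IV discusses the scope of these results. The estimates needed for $RP^3$ at intermediate radius are in the Appendix.

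## II. Einstein Conifolds and the Scalar Field State

Throughout, $\Lambda=3H^2$ and $H=1$. The boundary radius is $a$, and $\alpha=a^2$.

### A. Saddles

**Definition 2.1.** A *real saddle* is a compact connected four-dimensional conifold $X$ with smooth connected boundary $(\Sigma,h)$ and a Riemannian metric satisfying $R_{ab}=3g_{ab}$. Its singular points are finite in number and lie in the interior. Each has a neighborhood that is the quotient of a smooth Riemannian ball by a finite group of isometries acting freely away from the center. The saddle is *mean convex* if $K\ge0$ on $\Sigma$, computed with the outward normal.

Manifolds are included. The local model is the natural one in four dimensions, since a positive Einstein three-manifold is a spherical space form.

On a solution with boundary $S^3/\Gamma$, the Einstein action is

$$
I=-\frac1{8\pi G}\Big(3\,\mathrm{Vol}(X)+\int_\Sigma K\Big)\equiv-\frac{\pi}{8G|\Gamma|}\,W. \tag{2.1}
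$$

The weight $|e^{-I}|$ increases with $\mathrm{Re}\,W$.

For $a\le1$, the cone used in [3] is

$$
ds^2=d\tau^2+\sin^2\tau\,d\Omega^2,\qquad 0\le\tau\le\tau_0=\sin^{-1}a\le\pi/2,
$$

where $d\Omega^2$ is the unit metric on $S^3/\Gamma$. It is mean convex, with $K_c=3\cot\tau_0$, and

$$
W_c=4\big[1-(1-\alpha)^{3/2}\big]. \tag{2.2}
$$

For $\alpha\ge1$, both continuations have $\mathrm{Re}\,W_c=4$. Equation (3.5) of [3] is printed with the opposite overall sign. The value (2.2) is the one that follows from the action stated there.

### B. The scalar field wavefunction

Consider a test field of mass $m$ and curvature coupling $\xi$, with $\mu^2=m^2+12\xi>0$. A bounded solution of $(-\nabla^2+\mu^2)\phi=0$ extends smoothly across each singular point in the local cover. Hence boundary data $\varphi$ determine a unique regular solution. This solution minimizes

$$
E[\phi]=\int_X\big(|\nabla\phi|^2+\mu^2\phi^2\big)
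$$

among functions with those boundary values.

Let $\mathcal N\varphi$ be its outward normal derivative. Including the surface term in the scalar action of [3], the wavefunction is

$$
\mathcal Q[\varphi]\sim\exp\big(-\tfrac12\langle\varphi,\mathcal K\varphi\rangle\big),\qquad \mathcal K=\mathcal N+2\xi K. \tag{2.3}
$$

The kernel $\mathcal K_c$ of the cone is the one that continues to the Bunch–Davies vacuum [3]. It will be called the *Bunch–Davies kernel*.

One standard result is needed [12]. The operator $\mathcal N$ differs from the square root of the positive Laplacian of $h$ by a pseudodifferential operator of order zero. On unit covectors $\omega$, the principal symbol of this difference is

$$
\tfrac12\big(K_{ij}\omega^i\omega^j-K\big). \tag{2.4}
$$

The construction is local near $\Sigma$, so interior singular points contribute only a smoothing operator. The mass term first enters at order $-1$.

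### C. Characterization of the Bunch–Davies state

Let $F(\tau)>0$ be the regular homogeneous solution on the cone, normalized by $F(\tau_0)=1$.

**Theorem 2.2.** Let $0<a\le1$. Let $X$ be a mean convex real saddle whose boundary has scalar curvature $R_h\ge6/a^2$.

(i) One has $\langle1,\mathcal N1\rangle\le|\Sigma|\,F'(\tau_0)$. Equality holds only when $X$ is the cone over a round $S^3/\Gamma$ of radius $a$.

(ii) Suppose $\Sigma$ is a round $S^3/\Gamma$ of radius $a$. If $\mathcal K=\mathcal K_c$ for one choice of $(m,\xi)$ with $\mu^2>0$, then $X$ is the cone.

Part (i) uses the comparison method of Heintze and Karcher [13], which Savo applied to Robin eigenvalues [14]. Here the Gauss equation supplies the required mean curvature bound from intrinsic boundary data alone.

*Proof.* Write $\hat K_{ij}$ for the trace-free extrinsic curvature. The Gauss equation gives

$$
\tfrac23K^2=R_h-6+\hat K_{ij}\hat K^{ij}. \tag{2.5}
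$$

Since $K\ge0$, it follows that $K\ge3\cot\tau_0$.

Let $t$ be the distance to $\Sigma$. A minimizing curve cannot cross a singular point, because the link of that point has diameter less than $\pi$ and the curve could be shortened. Thus every regular point is reached by a minimizing normal geodesic lying in the regular part.

Let $\ell(y)$ be the length for which the normal geodesic from $y\in\Sigma$ minimizes. Let $j(t,y)^3$ be the volume density along it. The Raychaudhuri equation reads

$$
\partial_t^2j+j=-\tfrac13|\hat K(t)|^2j,\qquad j(0)=1,\qquad \partial_tj(0)=-K/3,
$$

where $\hat K(t)$ belongs to the level surface of $t$. Sturm comparison gives

$$
j\le\frac{\sin(\tau_0-t)}{\sin\tau_0},\qquad \ell(y)\le\tau_0. \tag{2.6}
$$

Use the Lipschitz trial function $F(\tau_0-t)$. Then

$$
\langle1,\mathcal N1\rangle\le\int_\Sigma\int_0^{\ell(y)}\big(F'^2+\mu^2F^2\big)j^3\,dt\le|\Sigma|\,F'(\tau_0).
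$$

The factor $F'^2+\mu^2F^2$ is positive. Equality therefore forces equality in both parts of (2.6) for almost every $y$. It then holds for every $y$, since limits of minimizing segments minimize.

In that case $\hat K(t)=0$, and the metric is

$$
dt^2+\frac{\sin^2(\tau_0-t)}{\sin^2\tau_0}\,h,\qquad 0\le t<\tau_0.
$$

The Einstein equations require $h$ to have constant curvature $1/a^2$. The diameters of the level surfaces tend to zero, so the completion is the cone. This proves (i).

For (ii), equation (2.4) shows that $\mathcal K-\mathcal K_c$ has order-zero symbol

$$
\tfrac12\hat K_{ij}\omega^i\omega^j+\big(2\xi-\tfrac13\big)(K-K_c). \tag{2.7}
$$

If this vanishes for all unit $\omega$, then $\hat K_{ij}=0$. Equation (2.5) then gives $K=K_c$. Hence $\mathcal N=\mathcal N_c$, and (i) applies. ∎

For $\xi=0$, the variance of the spatial average $\bar\varphi$ in the distribution $|\mathcal Q|^2$ satisfies

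$$
\langle\bar\varphi^2\rangle=\frac{\langle1,\mathcal N^{-1}1\rangle}{2|\Sigma|^2}\ge\frac1{2\langle1,\mathcal N1\rangle}\ge\frac1{2|\Sigma|F'(\tau_0)}.
$$

The first inequality is Cauchy–Schwarz. On a round boundary, the last expression is the Bunch–Davies value. Every other mean convex real saddle thus has a strictly larger variance.

## III. The Semiclassical Initial State for Round Boundaries

Every finite group acting freely and orthogonally on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$ [15]. Let $k$ be the number of scalar matrices in $\Gamma\subset U(2)$.

A group of even order contains $-1$, so it has $k\ge2$. In particular, $k=2$ for $RP^3$ and for the Poincaré sphere. The lens space $L(k,1)$ corresponds to the scalar group $\Gamma=Z_k$.

**Theorem 3.1.** Let $k\ge2$. Round $S^3/\Gamma$ of radius $a$ bounds a Taub–bolt saddle with $\mathrm{Re}\,W>\mathrm{Re}\,W_c$ in each of the following cases.

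(a) $0<\alpha\le1$. The saddle is real and has $K>0$.

(b) $k\ge3$ and $1<\alpha\le(2k+1)/3$. The saddle is real.

(c) $a^3\ge Ck$, where $C$ is an absolute constant. The saddle is complex, and

$$
\mathrm{Re}\,W=W_k+O(k^2/a^3),\qquad W_k=\tfrac{8k}3+\tfrac4{27}\big[(k^2-3)^{3/2}-k^3\big].
$$

(d) $k=2$ and $\alpha>1$. There is a real such saddle for $\alpha\le2$ and a complex one for $\alpha\ge2$. On the complex branch, $\mathrm{Re}\,W$ increases strictly from a value above $4.08$ to $W_2=116/27$.

The saddle is a smooth manifold when $\Gamma=Z_k$, and a conifold otherwise. The inequality holds at every radius if $k=2$ or if $k$ is sufficiently large.

The last assertion follows from (a)–(d), because $[(2k+1)/3]^{3/2}\ge Ck$ for large $k$.

### A. The classical solutions

Take the $U(2)$-invariant metric

$$
ds^2=\frac{dr^2}{q}+\frac p4(\sigma_1^2+\sigma_2^2)+\frac q4\sigma_3^2,\qquad 0\le r\le L. \tag{3.1}
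$$

Here $\sigma_1^2+\sigma_2^2$ is the unit two-sphere metric, $\sigma_3=d\psi+\cos\theta\,d\phi$, and $\psi$ has period $4\pi/k$. The Einstein equations reduce to [10, Eq. (11)]

$$
pp''-\tfrac12p'^2+2=0,\qquad \tfrac14qp'^2+\tfrac12pp'q'+q+3p^2-4p=0.
$$

The first equation is solved by

$$
p=p_0+2br-cr^2,\qquad b^2+cp_0=1.
$$

Put $\chi=p'/2=b-cr$ and $Q=pq$. Then $\chi^2+cp=1$, and the second equation becomes

$$
\chi Q'+cQ=p(4-3p). \tag{3.2}
$$

Define $Q$ by

$$
Q''=8-12p,\qquad Q(0)=0,\qquad Q'(0)=2kp_0. \tag{3.3}
$$

The difference of the two sides of (3.2) then has zero derivative. For $p_0\ne0$, it vanishes precisely when

$$
2kb=4-3p_0. \tag{3.4}
$$

Since $q=2kr+O(r^2)$, the $\psi$ circle closes smoothly at $r=0$. The resulting manifold is the disk bundle of degree $k$ over $S^2$.

For complex parameters, let $r$ follow a path from $0$ to $L$ that is straight near $0$ and avoids the other zeros of $p$ and $Q$. This defines a smooth nondegenerate complex metric on the same manifold, with radial volume element $p\,dr$.

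The group $\Gamma/Z_k$ acts freely for $r\ne0$. Each nontrivial element fixes just two points of the two-sphere at $r=0$. The quotient is therefore a conifold with boundary $S^3/\Gamma$.

It remains to impose $p(L)=q(L)=\alpha$. As in [6], this is an algebraic stationarity problem. Set

$$
x=\chi(L),\qquad u=\frac1c=\frac\alpha{1-x^2},\qquad p_0=u(1-b^2),\qquad L=u(b-x).
$$

These relations ensure $p(L)=\alpha$. Define

$$
\begin{aligned}
W(b,x)&=8L-6\int_0^Lp\,dr+2kp_0+2x\alpha\\
&=8u(b-x)-2u^2(3b-b^3-3x+x^3)+2ku(1-b^2)+2x\alpha.
\end{aligned} \tag{3.5}
$$

**Lemma 3.2.** A stationary point of $W(b,x)$ with $p_0\ne0$ and $L\ne0$ gives a solution with round boundary, and $W$ is its action in the normalization (2.1). At such a point, with $W_\alpha=\partial_\alpha W$,

$$
\mathrm{Vol}=\frac{\pi^2}{3|\Gamma|}(W-\alpha W_\alpha),\qquad K=\frac{W_\alpha}{2a}, \tag{3.6}
$$

and

$$
W_\alpha=3\Big(x+\frac{1-\alpha}x\Big)\qquad(x\ne0). \tag{3.7}
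$$

*Proof.* Differentiation gives

$$
\partial_bW=2u\,(3ub^2-2kb+4-3u), \tag{3.8}
$$

whose vanishing is (3.4). When it vanishes, the solution of (3.3) is

$$
Q=u^2\big[4(1+\chi^2)-u(3+6\chi^2-\chi^4)-M\chi\big],
$$

$$
M=8b-4ub(3-b^2)+2k(1-b^2).
$$

Differentiating (3.5) at fixed $\alpha$ gives

$$
\partial_xW=\frac{2u}{1-x^2}\big[Mx-(1-u)(3+6x^2-x^4)\big]. \tag{3.9}
$$

Comparison with $Q(L)$ shows that, whenever (3.8) vanishes,

$$
q(L)=\alpha-\tfrac12\partial_xW. \tag{3.10}
$$

Thus stationarity in $x$ is roundness of the boundary.

For the metric (3.1),

$$
\mathrm{Vol}=\frac{2\pi^2}{|\Gamma|}\int_0^Lp\,dr,\qquad \int_\Sigma K=\frac{\pi^2}{|\Gamma|}\big(Q'(L)+2x\alpha\big).
$$

By (3.3), $Q'(L)=2kp_0+8L-12\int p\,dr$. This identifies (3.5) with (2.1).

At fixed $(b,x)$, the parameter $u$ is proportional to $\alpha$. Hence

$$
\alpha W_\alpha=W-6\int p\,dr=Q'(L)+2x\alpha,
$$

which gives (3.6). Evaluating (3.2) at $r=L$ gives (3.7). ∎

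**Lemma 3.3.** A real stationary point with $-1<x<b<1$ gives a Riemannian metric.

*Proof.* Here $u$, $L$ and $p$ are positive. Also $Q'(0)>0$ and $Q(L)=\alpha^2>0$. Suppose $Q$ has a zero in $(0,L)$. At any such zero, $\chi Q'=p(4-3p)$.

If $\chi\ge0$ there, then $b>0$. The vanishing of (3.8) reads $4-3u=b(2k-3ub)$, and (3.4) gives $p_0<4/3$. Together with $p_0=u(1-b^2)$, these imply

$$
(4-3u)(1-b^2)=2b(k-2b)>0.
$$

So $p\le u<4/3$, which forces $\chi>0$ and $Q'>0$. This cannot be the first zero.

The first zero therefore has $\chi<0$ and $Q'\le0$, and so $p\le4/3$. Beyond it $p$ decreases, so any later zero has $Q'<0$. But the last zero has $Q'\ge0$. Hence there is only one zero, and it has $Q'=0$ and $p=4/3$. Then $Q''=-8$ there, contradicting $Q>0$ on both sides. ∎

### B. Real saddles

For $u>0$, let

$$
b(u)=\frac{4-3u}{k+\sqrt{k^2-12u+9u^2}}
$$

be the smaller root of the quadratic in (3.8). This quadratic equals $4+2k$ at $b=-1$ and $4-2k$ at $b=1$. Hence $-1<b(u)\le1$. Moreover, $W(\cdot,x)$ increases below $b(u)$ and decreases strictly between $b(u)$ and $1$. The equality $b(u)=1$ occurs only for $k=2$ and $u\le2/3$.

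Put $w(x)=W(b(u),x)$. Since $b(u)$ is locally Lipschitz and $\partial_bW=0$, one has $w'=\partial_xW$.

*Proof of Theorem 3.1(a).* The difference $b(u)-x$ is positive at $x=0$ and negative as $x\to1$. Let $x_*\in(0,1)$ be its first zero. There $L=0$ and $q(L)=0$, so (3.10) gives

$$
w'(x_*)=2\alpha>0.
$$

On the other hand, (3.9) gives

$$
w'(0)=6\alpha(\alpha-1)\le0.
$$

The minimum of $w$ on $[0,x_*]$ is therefore a stationary point with $0\le x<b$.

Next observe that

$$
\frac{d}{dx}W(1,x)=\frac{2\alpha(3+x)(x^2+\alpha-1)}{(1+x)^3}. \tag{3.11}
$$

The only zero in $[0,1)$ is $x=\sqrt{1-\alpha}$, where $u=1$. It is the minimum of $W(1,x)$ on this interval, and the value there is $W_c$.

At the stationary point of $w$, the equality $b=1$ would require both $u\le2/3$ and the vanishing of (3.11). This is impossible. Hence $b<1$, Lemma 3.3 applies, and

$$
w(x)>W(1,x)\ge W_c.
$$

If $x>0$, equations (3.6) and (3.7) give $K>0$. If $x=0$, then $\alpha=u=1$ and

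$$
2K=Q'(L)=M=\frac{(1-b^2)^2}{b}>0.\qquad∎
$$

*Proof of Theorem 3.1(b).* As $x\to-1$, one has $c\to0$, $b\to-1$ and $p_0\to(4+2k)/3$. Also

$$
L=\frac{\alpha-p_0}{b+x}\longrightarrow\frac{p_0-\alpha}2>0.
$$

Integrating (3.2) in this limit gives

$$
Q(L)-\alpha^2=\tfrac12\big(p_0^3-2p_0^2-\alpha^3\big).
$$

This is positive for $\alpha\le p_0-1=(2k+1)/3$, since $p_0^2-3p_0+1>0$.

Now increase $x$ from $-1$ to the first zero of $L$. Such a zero exists because $L<0$ near $x=1$, and at it $Q(L)=0$. At some intermediate point, $Q(L)=\alpha^2$ and $-1<x<b<1$. Lemma 3.3 applies, and

$$
w(x)\ge W(x,x)=2\alpha(k+x)>2\alpha(k-1)>4.\qquad∎
$$

At $a=1$, the point $x=0$, $u=1$ is stationary for every $k\ge2$, and its value is $W_k$. For $RP^3$ the solution is

$$
p=\tfrac89+\tfrac23r-r^2,\qquad pq=\tfrac{32}9r-\tfrac43r^2-\tfrac43r^3+r^4,\qquad 0\le r\le\tfrac13. \tag{3.12}
$$

One checks directly that $p=q=1$ at $r=1/3$. The volume is $26\pi^2/81$, and the principal curvatures of the boundary are $(0,0,32/27)$. Thus

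$$
I=-\frac{29\pi}{108\,G},\qquad I_c=-\frac{27\pi}{108\,G}.
$$

This example alone disproves the assertion in [3] that no Einstein manifold has round $RP^3$ boundary.

### C. Complex saddles

*Proof of Theorem 3.1(c).* On a small fixed disk about $u=1$, the function $b(u)$ is analytic and $M=O(k)$, uniformly in $k\ge2$. Put $x=-i(\alpha/u-1)^{1/2}$. By (3.9), the stationarity condition is

$$
1-u=\frac{Mx}{3+6x^2-x^4}. \tag{3.13}
$$

The right side is $O(k/a^3)$ on the disk. For $a^3\ge Ck$ with $C$ large, Rouché's theorem gives a unique solution, with $u-1=O(k/a^3)$. Both $p_0$ and $L$ are nonzero there.

Along the segment from $1$ to this solution,

$$
\frac{dw}{du}=M-(1-u)\frac{3+6x^2-x^4}{x}=O(k).
$$

At $u=1$, the terms of (3.5) containing $x$ are imaginary, and the remaining terms sum to $W_k$. Hence $\mathrm{Re}\,W=W_k+O(k^2/a^3)$.

Finally, $W_2=116/27$ and $W_k\ge W(0,0)|_{\alpha=1}=2k$. So $W_k-4\ge4k/27$ for every $k\ge2$, and increasing $C$ ensures $\mathrm{Re}\,W>4$. ∎

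Part (d) is proved in the Appendix.

### D. The semiclassical wavefunction for perturbative fields

Restoring $H$, the bolt and cone terms have magnitudes in the ratio

$$
\exp\Big[\frac{\pi\,\mathrm{Re}(W-W_c)}{8GH^2|\Gamma|}\Big].
$$

For $RP^3$ this ratio is $\exp[\pi/(54GH^2)]$ at $a=1/H$. It approaches the same value as $a\to\infty$.

By Theorem 2.2, none of the saddles in Theorem 3.1(a) has the Bunch–Davies kernel. For the solution (3.12) and a conformally coupled field, the symbol (2.7) is

$$
\tfrac{16}{27}\big(\cos^2\vartheta-\tfrac13\big),
$$

where $\vartheta$ is the angle between the wave vector and the Hopf fiber.

There is also an isotropic difference, which survives averaging over the orientation of the bolt.

**Proposition 3.4.** Let $\xi=0$. Let $\mathcal R(a)$ be the limit, as $m\to0$ at fixed $a$, of the variance of $\bar\varphi$ on the bolt saddle divided by its Bunch–Davies value. Then

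$$
\lim_{a\to\infty}\mathcal R(a)=\frac4{W_k}<1.
$$

For $RP^3$, this limit is $27/29$, and the saddle (3.12) has $\mathcal R(1)=27/13$.

*Proof.* The homogeneous mode decouples by $U(2)$ symmetry and satisfies $(Qf')'=m^2pf$. Since $Q$ has a simple zero at the bolt, its regular solution obeys

$$
f(r)=1+m^2\int_0^r\frac{dr_1}{Q(r_1)}\int_0^{r_1}pf\,dr_2.
$$

This Volterra equation gives $f=1+O(m^2)$. The scalar action is therefore $\tfrac12\big(m^2\mathrm{Vol}+O(m^4)\big)\bar\varphi^2$, and

$$
\langle\bar\varphi^2\rangle=\frac{1+O(m^2)}{2m^2\,\mathrm{Re\,Vol}}.
$$

The same formula holds on the cone, where $\mathrm{Re\,Vol}=4\pi^2/(3|\Gamma|)$ for $a\ge1$. For (3.12), the ratio of the cone volume to the bolt volume is $(2/3)/(26/81)=27/13$.

For fixed $k$ and large $a$, equation (3.13) gives

$$
u=1-\frac{iM(1)}{a^3}+O(a^{-5}),\qquad x^2=1-\alpha-\frac{iM(1)}a+O(a^{-3}).
$$

Hence $\mathrm{Re}\,x=O(a^{-2})$ and $|x|^2=\alpha-1+O(a^{-3})$. By (3.7),

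$$
\mathrm{Re}(\alpha W_\alpha)=3\alpha\,\mathrm{Re}\,x\,\Big(1-\frac{\alpha-1}{|x|^2}\Big)\longrightarrow0.
$$

Equation (3.6) now gives $\mathrm{Re\,Vol}\to\pi^2W_k/(3|\Gamma|)$. ∎

## IV. Discussion

The derivation in [3] of the Bunch–Davies vacuum from the cone is unaffected. Theorem 2.2 strengthens it to a characterization of the cone among real mean convex saddles, for every $\Gamma$. What changes is the place of this term in the wavefunction.

For $a<1/H$, the comparison has been made with the smaller spherical cap, which is the one retained in [3]. The larger cap has $K<0$. The competing saddle is real and has $K>0$, so neither regularity, reality nor mean convexity removes it. At $a=1/H$ the two caps coincide, and the bolt exceeds both.

The results have the following limits.

1. They compare classical weights for a test scalar field. They do not determine the integration cycle of the gravitational path integral, which can exclude saddles [8,11]. They also do not show that the bolt has the greatest weight among all saddles.

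2. The real saddles satisfy the KSW criterion automatically. Late-time allowability of round lens space bolts is shown in [11]. Allowability of the complex branch at intermediate radius is not proved here.

3. For finitely many values $k\ge3$, parts (b) and (c) of Theorem 3.1 may leave a bounded interval of radii uncovered. Groups with $k=1$ in both orientations are covered only by Theorem 2.2.

## V. Conclusions

Among real mean convex saddles with round boundary of radius at most $1/H$, the Bunch–Davies state arises from the spherical cone and from no other geometry. For round $RP^3$, that cone is outweighed by a smooth manifold at every radius. Any semiclassical prescription that yields the Bunch–Davies term as its leading term on $RP^3$ must therefore exclude these manifolds while retaining the cone.

## Appendix: The Case $k=2$ at Every Radius

For $k=2$, take the root $b=4c/3-1$ of (3.8), and put $z=1-x$. Then

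$$
c=\frac{z(2-z)}\alpha,\qquad p_0=\frac83-\frac{16c}9,\qquad L=\frac43-\frac\alpha z.
$$

These expressions are regular at $z=2$, so Lemma 3.2 extends by continuity to $c=0$. Equation (3.5) becomes

$$
w=\frac{32}3+\frac{64z(z-2)}{27\alpha}-\frac{8\alpha}z+\frac{2\alpha^2(1+z)}{z^2}+2\alpha(1-z), \tag{A1}
$$

with

$$
\frac{dw}{dz}=\frac{2P(z)}{27\alpha z^3},\qquad P=64z^3(z-1)-27\alpha^2(z+2)(z^2-2z+\alpha). \tag{A2}
$$

At $\alpha=2$,

$$
w=\frac{44}3+\frac{32}{27}z^2-\frac{172}{27}z-\frac8z+\frac8{z^2},\qquad \frac P4=16z^4-43z^3+54z-108. \tag{A3}
$$

### 1. The real branch, $1<\alpha\le2$

We first show that $w>4$ whenever $z\ge1$ and $1\le\alpha\le2$. At fixed $\alpha/z$, expression (A1) is a concave quadratic in $z$. It therefore suffices to check the three edges of this region.

- On $z=1$, the function $w=32/3-64/(27\alpha)-8\alpha+4\alpha^2$ increases from $116/27$.
- On $\alpha=1$, one has $P=(z-1)[64z^3-27(z+2)(z-1)]\ge0$. Again $w\ge116/27$.
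- On $\alpha=2$, one has $w''=\tfrac4{27}(16-108z^{-3}+324z^{-4})\ge16/9$ for $z>0$. Also $w(5/2)>4.228$ and $|w'(5/2)|<0.19$. Hence $w>4.2$.

For $\alpha>1$, we have $P(1)<0$, and $w\to\infty$ as $z\to\infty$. So $w$ has a stationary point with $z>1$.

This point has $L>0$. Otherwise $\alpha\ge4z/3$ and $z\le3/2$, which would give

$$
27\alpha^2(z+2)(z^2-2z+\alpha)>48z^2(4z-3)>64z^3(z-1),
$$

contrary to $P=0$.

Since $c\le1$, we have $p_0\ge8/9$. If $c\ge0$, then $p$ is concave. If $c<0$, then $b$ and $x$ are both below $-1$, and $p$ decreases on $[0,L]$. In either case $p\ge8/9$ on $[0,L]$.

By (3.3), $Q$ is then concave. Since $Q(0)=0$ and $Q(L)=\alpha^2$, it is positive on $(0,L]$. The metric is therefore Riemannian.

### 2. The complex branch, $\alpha\ge2$

Write $s^2=\alpha-1\ge1$.

**The roots.** The equation $P=0$ is $g(z)=27\alpha^2$, where

$$
g(z)=\frac{64z^3(z-1)}{(z+2)(z^2-2z+\alpha)}.
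$$

Its real solutions lie in $(-2,0)$ or $(1,\infty)$. On each interval, $g$ takes all positive values.

For $z=1+y$ with $y>0$,

$$
(\log g)'>\frac2{y+1}+\frac1y-\frac{2y}{y^2+1}>0,
$$

as is seen separately for $y\le1$ and $y\ge1$. For $z=-y$ with $0<y<2$,

$$
\frac{d\log g}{dy}>\frac3y-\frac{2y+2}{y^2+2y+\alpha}>0.
$$

Thus $P$ has exactly two real roots $z_\pm$, both simple. The other two roots form a simple nonreal conjugate pair, depending smoothly on $\alpha$. Let $z$ be the one with $\mathrm{Im}\,z>0$.

**The value at $\alpha=2$.** By Vieta's formulas, the four roots of (A3) satisfy

$$
\sum z=\tfrac{43}{16},\qquad \sum z^2=\tfrac{1849}{256},\qquad \sum z^{-1}=\tfrac12,\qquad \sum z^{-2}=\tfrac14.
$$

The four critical values therefore sum to $10391/216>48.106$.

Each real root minimizes $w$ on its half-line. Hence

$$
w(z_+)\le w(5/2)<4.229,\qquad w(z_-)\le w(-7/5)<35.705.
$$

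It follows that $\mathrm{Re}\,w(z)>4.08$.

Sign changes of the quartic give $2.5<z_+<2.6$ and $-1.5<z_-<-1.4$. The sum and product of the roots then give

$$
2\,\mathrm{Re}\,z<1.6875,\qquad |z|^2>6.75/3.9>1.73.
$$

Therefore, at $\alpha=2$,

$$
\mathrm{Re}\,x>0,\qquad |x|>s. \tag{A4}
$$

**Persistence of (A4).** The root satisfies

$$
64x(1-x)^3+27\alpha^2(3-x)(x^2+s^2)=0. \tag{A5}
$$

By continuity, it suffices to exclude the two ways in which (A4) could first fail.

Suppose $x=-iy$ with $y>0$. Multiplying (A5) by $3-iy$ gives

$$
27\alpha^2(9+y^2)(s^2-y^2)=64iy\,\big(3-6y^2-y^4+8iy\big).
$$

The imaginary part requires $y^2=2\sqrt3-3<s^2$. The left side is then positive and the right side negative, a contradiction.

Suppose instead that $|x|=s$ and $\mathrm{Re}\,x>0$. Write $z=\eta+iy$, so that $\eta<1$. Since $x^2+s^2=2x\,\mathrm{Re}\,x$, equation (A5) gives

$$
\frac{z^3}{z+2}=-\frac{27}{32}\alpha^2(1-\eta).
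$$

Reality of the left side requires $y^2(1-\eta)=\eta^2(3+\eta)$. Its value is then

$$
3\eta^2-y^2=-\frac{4\eta^3}{1-\eta},
$$

so $\eta>0$. Moreover, $\alpha=1+|x|^2$ gives $\alpha(1-\eta)=2(1-2\eta+3\eta^2)$. Combining these relations yields

$$
32\eta^3=27(1-2\eta+3\eta^2)^2.
$$

But $1-2\eta+3\eta^2>4\eta/3$, so the right side exceeds $48\eta^2$. This is impossible for $0<\eta<1$.

**Monotonicity.** Thus (A4) holds for all $\alpha\ge2$. In particular, $z$ and $x^2$ are nonreal, so $L$ and $p_0$ are nonzero and Lemma 3.2 applies. By (3.7),

$$
\frac{d\,\mathrm{Re}\,w}{d\alpha}=3\,\mathrm{Re}\,x\,\Big(1-\frac{s^2}{|x|^2}\Big)>0.
$$

For large $\alpha$, the root found in Section III C is nonreal, so it belongs to this branch. The limit of $\mathrm{Re}\,w$ is therefore $116/27$. This proves Theorem 3.1(d). ∎
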